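\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\scshape\centering\large}
\titleformat*{\subsection}{\bfseries}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hRic}{\widehat{\Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bfseries A short derivation of Perelman's entropy\\[.2cm] from Colding's monotonic volume}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bustamante and Reiris proved that Colding's monotonic volume, evaluated on Perelman's $N$-space, converges to Perelman's entropy as $N\to\infty$, and that Colding's formula for its derivative turns into Perelman's. We give a short, self-contained proof of both results. The limit is taken in the Bochner identity behind Colding's formula, before any integration, and all volume integrals are evaluated by a single first-order ODE. The argument gives the rate $1/N$ for derivatives of every order, and it also yields Perelman's pointwise form of the entropy formula.
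\end{abstract}

\section{Introduction}

Many monotonicity formulas in geometric analysis come in pairs, one elliptic and one parabolic. Thus the formula for minimal surfaces is paired with Huisken's for the mean curvature flow \cite{H90}, and the formula for harmonic maps with Struwe's for their heat flow \cite{S88}; see \cite{CM12} for a survey. One explanation is that a parabolic equation can be approximated by an elliptic one in many more variables, with time playing the role of a squared radius. Davey \cite{Dav18} used this to obtain several parabolic theorems as high-dimensional limits of elliptic ones.

For the Ricci flow the idea goes back to Perelman \cite[\S 6]{Per02}. He built from the flow a space of large dimension that is almost Ricci-flat, and was led to the reduced volume by applying the Bishop--Gromov comparison to it. He also interpreted his entropy in terms of the total scalar curvature of certain hypersurfaces of this space. Later, Colding \cite{C12} found monotonicity formulas along the level sets of Green functions and pointed out their analogy with the entropy. Bustamante and Reiris \cite{BR} turned the analogy into a theorem: on Perelman's space, Colding's monotonic volume converges to the entropy, and Colding's derivative formula converges to Perelman's.

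In this article we give a simpler proof of their theorem. Its main step is to pass to the limit in a pointwise equation. This idea appears in the work of Colding and Minicozzi \cite{CM25}, who obtained a parabolic deficit function and its equation as limits of elliptic ones, and deduced the logarithmic Sobolev inequality. Here we apply it on Perelman's space, where the elliptic equations hold only approximately.

\subsection{Overview}

We first fix the setting, which is that of \cite{BR}. Let $M^n$ be a closed manifold, let $g(\tau)$, $\tau\in[0,T]$, be a smooth solution of $\partial_\tau g=2\Ric$, and let $u$ be a smooth positive solution on $[0,T]\times M$ of
\[
\Box^*u=0,\qquad \Box^*:=\partial_\tau-\Delta+R .
\]
Writing $u=\tau^{-n/2}e^{-f}$, we have
\begin{equation}\label{eq:f}
\partial_\tau f=\Delta f-|\nabla f|^2+R-\frac{n}{2\tau}.
\end{equation}
Let $d\nu$ be the volume element of $g(\tau)$, and put $d\mu_\tau=(4\pi)^{-n/2}u\,d\nu$ and
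\[
w=\tau(2\Delta f-|\nabla f|^2+R)+f-n,\qquad S=\Ric+\nabla\nabla f-\frac{g}{2\tau}.
\]
Perelman's entropy is
\begin{equation}\label{eq:W}
\cW(\tau)=\int_M\big(\tau(|\nabla f|^2+R)+f-n\big)\,d\mu_\tau=\int_M w\,d\mu_\tau ,
\end{equation}
where the two integrals agree because $\int_M\Delta e^{-f}d\nu=0$. His monotonicity formula, which we shall derive and not assume, is
\begin{equation}\label{eq:Perelman}
\frac{d\cW}{d\tau}=-\int_M2\tau|S|^2\,d\mu_\tau .
\end{equation}

Perelman's $N$-space is $\hat M=(0,\sqrt{2NT})_r\times\mathbb S^N\times M$, of dimension $m=N+n+1$, with the metric
\[
\hat g=v\,dr^2+r^2g_{\mathbb S^N}+g(\tau),\qquad \tau=\frac{r^2}{2N},\qquad v=1+\frac{2\tau R}{N}.
\]
Hats will indicate objects associated with $\hat g$.

On the elliptic side, let $G$ be a positive Green function on an $m$-dimensional manifold $(\bar M,\bar g)$ such that $b=G^{1/(2-m)}$ is proper. Colding's area and volume are
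\[
A(s)=s^{1-m}\int_{b=s}(|\nabla b|^2-1)|\nabla b|\,dA,\qquad
V(s)=s^{-m}\int_{b\le s}(|\nabla b|^2-1)|\nabla b|^2\,dV,
\]
and the monotonic volume is $W=2(m-1)V-A$. With
\begin{equation}\label{eq:Q}
Q=\Big|\nabla\nabla b^2-\frac{\Delta b^2}{m}\bar g\Big|^2+\Ric(\nabla b^2,\nabla b^2),
\end{equation}
Colding \cite[\S 2]{C12} proved that
\begin{equation}\label{eq:Colding}
\frac{dW}{ds}=-\frac{1}{2s^{m+1}}\int_{b\le s}Q\,dV
\end{equation}
and that
\begin{equation}\label{eq:Coldingpt}
2b^m\Delta\big((|\nabla b|^2-1)G\big)=Q .
\end{equation}
The second formula is the pointwise form of the first: integrating it over $b\le s$ and applying Green's identity gives \eqref{eq:Colding}.

On $\hat M$ we follow \cite{BR} and replace $G$ and $b$ by
\begin{equation}\label{eq:hb}
h=r^{2-m}e^{-f}=(2N)^{-n/2}r^{1-N}u,\qquad b=h^{1/(2-m)}=re^{f/(m-2)}.
\end{equation}
Let $\cA_N$, $\cV_N$ and $\cW_N$ be the resulting area, volume and monotonic volume, normalized as in Definition \ref{def:quantities} and regarded as functions of $\lambda=s^2/2N$. Theorem \ref{thm:entropy} states that
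\[
\cA_N=\cW+O(1/N),\qquad \cW_N=\cW+O(1/N)
\]
on compact subsets of $(0,T)$, together with all derivatives. Theorem \ref{thm:derivative} states that \eqref{eq:Colding} holds on $\hat M$ up to a negligible error, and that its two sides converge to those of \eqref{eq:Perelman}. These are the results of \cite{BR}, where two derivatives of $\cA_N$ and one of $\cW_N$ are controlled.

The proof is shorter for two reasons. First, \cite{BR} works with the integrated formula \eqref{eq:Colding}. On $\hat M$ this acquires four correction terms, two of them of the same order as the main term, which must be followed until they cancel. We work with \eqref{eq:Coldingpt}, whose error on $\hat M$ is visibly $O(1/N)$. Second, the coarea formula relates each volume integral to an area integral through an ODE, and this ODE forces the two to agree up to $O(1/N)$. That one observation replaces the repeated Taylor expansions of radial integrals in \cite{BR}.

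Section \ref{sec:prelim} contains the notation and the ODE lemma. Section \ref{sec:entropy} treats the entropy, and Section \ref{sec:derivative} its derivative. We use only standard Riemannian geometry and the evolution equation of the scalar curvature \cite{Ham82}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N$ is large; in particular $1/2\le v\le2$. All functions on $\hat M$ that occur are constant along $\mathbb S^N$, so we view them as functions of $(\tau,x)\in(0,T)\times M$. Note that $r\,dr=N\,d\tau$ and $r\partial_r=2\tau\partial_\tau$.

\begin{Definition}
Let $F_N$ be a sequence of functions or tensor fields on $(0,T)\times M$, or of functions of $\lambda$ in an open interval. We write $F_N=O(N^{-k})$ if, on each compact set, $F_N$ is defined and smooth for large $N$ and every $C^j$ norm of $N^kF_N$ stays bounded as $N\to\infty$. Derivatives are taken in $(\tau,x)$ or in $\lambda$, never in $r$ or $s$.
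\end{Definition}

Such estimates may be added, multiplied and differentiated. For instance, $v^{\pm1/2}=1+O(1/N)$ and
\begin{equation}\label{eq:b2}
b^2=2N\tau e^{2f/(m-2)}=2N\tau+4\tau f+O(1/N).
\end{equation}

\begin{Lemma}\label{lem:ode}
Let $I_N=O(1)$ on an open interval $\Lambda\subset(0,\infty)$. Suppose that on each compact subinterval, for large $N$, the function $J_N$ is bounded by a power of $N$ and solves
\begin{equation}\label{eq:ode}
J_N+\frac{2\lambda}{m}\frac{dJ_N}{d\lambda}=I_N .
\end{equation}
Then $J_N=I_N+O(1/N)$ on $\Lambda$.
\end{Lemma}

\begin{proof}
The equation reads $(\lambda^{m/2}J_N)'=(\lambda^{m/2})'I_N$. Hence, for $\lambda_1<\lambda$ in $\Lambda$,
\[
|J_N(\lambda)|\le(\lambda_1/\lambda)^{m/2}|J_N(\lambda_1)|+\sup_{[\lambda_1,\lambda]}|I_N| .
\]
If $\lambda_1$ lies to the left of a given compact subinterval, the first term tends to zero uniformly on it. So $J_N$ is locally bounded, uniformly in $N$. Now let $D=\lambda\,d/d\lambda$. The pair $DI_N$, $DJ_N$ satisfies the hypotheses again, since it solves \eqref{eq:ode} and $DJ_N=\frac m2(I_N-J_N)$. By induction, every $D^kJ_N$ is locally bounded, uniformly in $N$. Thus $J_N=O(1)$, and $J_N-I_N=-\frac2mDJ_N=O(1/N)$.
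\end{proof}

Next we describe the level sets of $b$. We always write $s=\sqrt{2N\lambda}$ and $\bar s=\sqrt{2N\lambda_0}$. The set $b=s$ is then the set $\beta=\lambda$, where
\[
\beta:=\frac{b^2}{2N}=\tau e^{2f/(m-2)}=\tau+O(1/N).
\]
Since $f=-\log u-\frac n2\log\tau$, both $\tau\partial_\tau f$ and $|\nabla f|$ are bounded on all of $(0,T]\times M$. Therefore, for large $N$,
\[
\partial_\tau\beta=e^{2f/(m-2)}\Big(1+\frac{2\tau\partial_\tau f}{m-2}\Big)>0
\]
everywhere. The function $\tau e^{2\varepsilon f}$ is smooth in $(\varepsilon,\tau,x)$ and equals $\tau$ at $\varepsilon=0$. By the implicit function theorem, the equation $\tau e^{2\varepsilon f}=\lambda$ has a solution $\tau$ that is smooth in $(\varepsilon,\lambda,x)$, for $\lambda$ in a compact subset of $(0,T)$ and $\varepsilon$ small. Take $\varepsilon=1/(m-2)$. As $\partial_\tau\beta>0$, the whole level set $b=s$ is then a graph over $\mathbb S^N\times M$,
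\begin{equation}\label{eq:graph}
\tau=\phi_N(\lambda,x)=\lambda+O(1/N).
\end{equation}

\begin{Definition}\label{def:quantities}
Let $c_N=(4\pi)^{-n/2}(2N)^{n/2+1}/(4|\mathbb S^N|)$ and $P=|\hat\nabla b|^2$. We set
\[
\cA_N=\frac{c_N}{s^{m-1}}\int_{b=s}(P-1)|\hat\nabla b|\,d\hat A,\qquad
\cV_N=\frac{c_N}{s^{m}}\int_{b\le s}(P-1)P\,d\hat V,
\]
and $\cW_N=2(m-1)\cV_N-\cA_N$.
\end{Definition}

\section{The entropy as a limit of the monotonic volume}\label{sec:entropy}

We begin by identifying the integrand.

\begin{Lemma}\label{lem:gradient}
We have
\begin{equation}\label{eq:wN}
w_N:=\frac N2(P-1)=w+O(1/N).
\end{equation}
Moreover, $P\le C\tau^{-1/4}$ on $(0,T)\times M$ for large $N$, with $C$ independent of $N$.
\end{Lemma}

\begin{proof}
Differentiating $b=re^{f/(m-2)}$ gives
\[
P=\frac{(\partial_rb)^2}{v}+|\nabla b|^2
=e^{2f/(m-2)}\left[\frac1v\Big(1+\frac{2\tau\partial_\tau f}{m-2}\Big)^2+\frac{2N\tau|\nabla f|^2}{(m-2)^2}\right].
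\]
Hence $P=1+\frac2N\big(f-\tau R+2\tau\partial_\tau f+\tau|\nabla f|^2\big)+O(N^{-2})$, and \eqref{eq:wN} follows from \eqref{eq:f}. For the last claim, the square bracket is uniformly bounded on $(0,T)\times M$, and $e^{2f/(m-2)}=(\tau^{n/2}u)^{-2/(m-2)}\le C\tau^{-1/4}$ once $m-2\ge4n$.
\end{proof}

The next proposition evaluates every integral over $\hat M$ that we shall meet.

\begin{Proposition}\label{prop:integrals}
Let $F_N=F+O(1/N)$, where $F$ is a smooth function on $(0,T)\times M$. Then, on $(0,T)$,
\begin{equation}\label{eq:I}
I_N:=\frac{2c_N}{Ns^{m-1}}\int_{b=s}F_N\,\frac{d\hat A}{|\hat\nabla b|}=\int_MF\,d\mu_\lambda+O(1/N).
\end{equation}
Suppose that either $0<\lambda_0<T$, or $\lambda_0=0$ and $|F_N|\le CN\tau^{-1/2}$ on $(0,T)\times M$. Then, on $(\lambda_0,T)$,
\begin{equation}\label{eq:J}
J_N:=\frac{2mc_N}{Ns^{m}}\int_{\bar s\le b\le s}F_N\,d\hat V=\int_MF\,d\mu_\lambda+O(1/N).
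\end{equation}
Here $F$ is evaluated at time $\tau=\lambda$.
\end{Proposition}

\begin{proof}
Let $d\theta$ be the uniform probability measure on $\mathbb S^N$, so that $d\hat V=|\mathbb S^N|\,r^N\sqrt v\,dr\,d\nu\,d\theta$. By \eqref{eq:hb}, the large powers of $r$ cancel in $h\,d\hat V$, and we get the exact identity
\begin{equation}\label{eq:measure}
c_Nh\,d\hat V=\frac{N^2}{2}\sqrt v\,d\tau\,d\mu_\tau\,d\theta .
\end{equation}
By the coarea formula, $d\hat V=db\,d\hat A/|\hat\nabla b|$. Along the $\tau$-lines, $b\,db=N\partial_\tau\beta\,d\tau$. Since $h=s^{2-m}$ on $b=s$, it follows that
\[
I_N=\int_M\Big(\frac{F_N\sqrt v}{\partial_\tau\beta}\,\rho\Big)(\phi_N(\lambda,x),x)\,d\mu_0(x),
\]
where $\rho$ is the smooth density defined by $d\mu_\tau=\rho(\tau,\cdot)\,d\mu_0$. The function in large parentheses is $F\rho+O(1/N)$. By \eqref{eq:graph}, the chain rule and the mean value theorem, the integrand is therefore $(F\rho)(\lambda,x)+O(1/N)$. This proves \eqref{eq:I}.

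The coarea formula also gives $\frac{d}{ds}(s^mJ_N)=ms^{m-1}I_N$, which is \eqref{eq:ode} because $s\,d/ds=2\lambda\,d/d\lambda$. On $b\le s$ we have $s^{-m}\le h/(2N\lambda)$, so by \eqref{eq:measure},
\[
|J_N|\le\frac{m}{2\lambda}\iint_{\lambda_0\le\beta\le\lambda}|F_N|\sqrt v\,d\mu_\tau\,d\tau .
\]
The right side is at most a constant times $N^2$, locally uniformly in $\lambda$. Indeed, if $\lambda_0>0$ the domain stays in a fixed compact subset of $(0,T)\times M$, and if $\lambda_0=0$ we use that $\tau^{-1/2}$ is integrable. Lemma \ref{lem:ode} now gives $J_N=I_N+O(1/N)$.
\end{proof}

\begin{Theorem}\label{thm:entropy}
As functions of $\lambda\in(0,T)$,
\[
\cA_N=\cW+O(1/N),\qquad m\cV_N=\cW+O(1/N),\qquad \cW_N=\cW+O(1/N).
\]
In particular, $\cA_N$ and $\cW_N$ converge to $\cW$ uniformly on compact subsets of $(0,T)$, with all their derivatives.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{prop:integrals} with $\lambda_0=0$ and $F_N=w_NP$. By Lemma \ref{lem:gradient}, $F_N=w+O(1/N)$ and $|F_N|\le CN\tau^{-1/2}$. For this choice $I_N=\cA_N$ and $J_N=m\cV_N$, so \eqref{eq:W} gives the first two statements. The third follows from $\cW_N=2(1-\frac1m)\,m\cV_N-\cA_N$.
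\end{proof}

\section{The derivative of the entropy as a limit of Colding's formula}\label{sec:derivative}

We now compute the limits of the two sides of \eqref{eq:Coldingpt} on $\hat M$. In the coordinate $\tau$, the metric is
\[
\hat g=\sigma^2d\tau^2+2N\tau\,g_{\mathbb S^N}+g,\qquad \sigma^2=\frac{N}{2\tau}+R=\frac{Nv}{2\tau}.
\]
Latin indices refer to coordinates on $M$. The following facts are stated in \cite[\S 6.1]{Per02}, and the curvature is computed in full in \cite[\S 3.1]{CZ06}. We include a proof of what we need.

\begin{Proposition}[Perelman]\label{prop:Perelman}
If $\varphi=\varphi_N(\tau,x)$ is $O(1)$, then
\begin{equation}\label{eq:laplacian}
\frac{\hat\Delta(\varphi h)}{h}=-\frac{\Box^*(\varphi u)}{u}+O(1/N).
\end{equation}
In particular, $\hat\Delta h/h=O(1/N)$. Moreover, the components $\hRic_{\tau\tau}$, $\hRic_{\tau i}$ and $\hRic_{ij}$ are $O(1/N)$.
\end{Proposition}

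\begin{proof}
Put $\psi=\varphi u$ and write $\sqrt g$ for $\sqrt{\det g_{ij}}$. The divergence form of $\hat\Delta$, together with $r^N\partial_r(r^{1-N}\psi)=(1-N)\psi+2\tau\partial_\tau\psi$, gives
\[
r^{N-1}\hat\Delta(r^{1-N}\psi)
=\frac{1}{\sqrt v\sqrt g}\,\partial_\tau\left(\frac{\sqrt g}{\sqrt v}\Big(-\psi+\frac{\psi+2\tau\partial_\tau\psi}{N}\Big)\right)
+\frac{\dv(\sqrt v\,\nabla\psi)}{\sqrt v}.
\]
Since $v=1+O(1/N)$ and $\partial_\tau\sqrt g=R\sqrt g$, this equals $-\Box^*\psi+O(1/N)$. By \eqref{eq:hb}, this is \eqref{eq:laplacian}.

The slices of constant $\tau$ carry the product metrics $\gamma=2N\tau g_{\mathbb S^N}+g$. Their second fundamental form is $K=\partial_\tau\gamma/2\sigma=\sigma^{-1}(Ng_{\mathbb S^N}+\Ric)$. Hence their mean curvature is $H=\sigma$, and $\sigma^2|K|^2=N/4\tau^2+|\Ric|^2$. The Gauss, Codazzi and Riccati equations give
\begin{align*}
\hRic_{\tau\tau}&=-\sigma\partial_\tau H-\sigma^2|K|^2-\sigma\Delta\sigma
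=-\tfrac12\big(\partial_\tau R+\Delta R+2|\Ric|^2\big)+|\nabla\sigma|^2,\\
\hRic_{\tau i}&=\sigma(\dv K-dH)_i
=(\dv\Ric-\tfrac12dR)_i-\sigma^{-1}R_{ij}\nabla^j\sigma,\\
\hRic_{ij}&=(R_{ij}-HK_{ij})+2K_{ik}K^k_j-\sigma^{-1}\partial_\tau K_{ij}-\sigma^{-1}\nabla_i\nabla_j\sigma .
\end{align*}
In the final expression of each line, the first term vanishes. This is due, respectively, to the evolution equation $\partial_\tau R=-\Delta R-2|\Ric|^2$, the contracted Bianchi identity, and $H=\sigma$. The other terms are $O(1/N)$, because $\sigma^{-1}$, $K_{ij}$ and $\nabla\sigma=\nabla R/2\sigma$ are $O(N^{-1/2})$.
\end{proof}

From now on, $Q$ denotes the expression \eqref{eq:Q} computed on $(\hat M,\hat g)$, and $X=\hat\nabla b^2$. By \eqref{eq:b2},
\begin{equation}\label{eq:X}
X=a\,\partial_\tau+\nabla b^2,\qquad a=\sigma^{-2}\partial_\tau b^2=4\tau+O(1/N),\qquad \nabla b^2=4\tau\nabla f+O(1/N).
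\end{equation}

\begin{Proposition}\label{prop:Q}
We have $Q=16\tau^2|S|^2+O(1/N)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:X} and Proposition \ref{prop:Perelman}, $\hRic(X,X)=O(1/N)$. For the other term, consider $B=\hat\nabla\hat\nabla b^2-2\hat g=\frac12\mathcal L_X\hat g-2\hat g$. We compute the Lie derivative in coordinates, using \eqref{eq:X} and $X(\log\sigma)=-2+O(1/N)$. The nonzero blocks of $B$ are
\begin{align*}
B_{ij}&=aR_{ij}+\nabla_i\nabla_jb^2-2g_{ij}=4\tau S_{ij}+O(1/N),\\
B|_{\mathbb S^N}&=\Big(\frac{a}{2\tau}-2\Big)\hat g|_{\mathbb S^N}=O(1/N)\,\hat g|_{\mathbb S^N},\\
B_{\tau\tau}&=\big(X(\log\sigma)+\partial_\tau a-2\big)\sigma^2=O(1/N)\,\hat g_{\tau\tau},\\
B_{\tau i}&=\tfrac12\big(\sigma^2\partial_ia+g_{ij}\partial_\tau(\nabla^jb^2)\big)=O(1).
\end{align*}
The last three contribute $N\cdot O(N^{-2})$, $O(N^{-2})$ and $\sigma^{-2}O(1)$ to $|B|^2$. Hence $|B|^2=16\tau^2|S|^2+O(1/N)$, and also $\tr B=O(1)$. Finally, $\hat\nabla\hat\nabla b^2$ and $B$ have the same trace-free part, whose squared norm is $|B|^2-(\tr B)^2/m$.
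\end{proof}

Next we repeat Colding's proof of \eqref{eq:Coldingpt}, keeping the terms that come from $\hat\Delta h\neq0$.

\begin{Proposition}\label{prop:Bochner}
Colding's pointwise identity holds on $\hat M$ in the form
\begin{equation}\label{eq:Bochner}
2b^m\hat\Delta\big((P-1)h\big)=Q+O(1/N).
\end{equation}
\end{Proposition}

\begin{proof}
Let $E=\hat\Delta b^2-2mP$. Since $h=(b^2)^{1-m/2}$,
\begin{equation}\label{eq:E}
2b^m\hat\nabla h=(2-m)X,\qquad 2b^m\hat\Delta h=(2-m)E .
\end{equation}
Thus $E=\frac{2b^2}{2-m}\,\hat\Delta h/h=O(1/N)$ by Proposition \ref{prop:Perelman}. Bochner's formula for $b^2$ reads
\[
\tfrac12\hat\Delta|X|^2=Q+\frac{(2mP+E)^2}{m}+X(2mP+E),
\]
while $|X|^2=4b^2P$ gives
\[
\tfrac12\hat\Delta|X|^2=2b^2\hat\Delta P+4X(P)+2P(2mP+E).
\]
Comparing the two, we find
\[
2b^2\hat\Delta P+(4-2m)X(P)=Q+X(E)+2PE+\frac{E^2}{m}.
\]
By \eqref{eq:E} and the product rule, this is the same as
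\[
2b^m\hat\Delta\big((P-1)h\big)=Q+X(E)+E\Big(2P+\frac Em-(m-2)(P-1)\Big).
\]
The coefficients of $X$ are $O(1)$ by \eqref{eq:X}, and the last parenthesis is $O(1)$ by \eqref{eq:wN}. So both error terms are $O(1/N)$.
\end{proof}

Letting $N\to\infty$ in \eqref{eq:Bochner} now gives Perelman's formula, first in the pointwise form of \cite[\S 9.1]{Per02}.

\begin{Theorem}\label{thm:derivative}
The limit of \eqref{eq:Bochner} is the identity
\begin{equation}\label{eq:pointwise}
\Box^*(wu)=-2\tau|S|^2u,
\end{equation}
and Perelman's formula \eqref{eq:Perelman} holds. Moreover, for every $\lambda_0\in(0,T)$ we have, on $(\lambda_0,T)$,
\begin{equation}\label{eq:ColdingN}
\frac{d\cW_N}{ds}=-\frac{c_N}{2s^{m+1}}\int_{\bar s\le b\le s}Q\,d\hat V+O(N^{-3/2}).
\end{equation}
After multiplication by $ds/d\lambda$, each side of \eqref{eq:ColdingN} equals the corresponding side of \eqref{eq:Perelman} at $\tau=\lambda$, up to $O(1/N)$. The same statements hold with $\cA_N$ in place of $\cW_N$.
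\end{Theorem}

\begin{proof}
By \eqref{eq:b2}, \eqref{eq:wN} and \eqref{eq:laplacian}, the left side of \eqref{eq:Bochner} is
\[
\frac{4b^2}{N}\,\frac{\hat\Delta(w_Nh)}{h}=-8\tau\,\frac{\Box^*(wu)}{u}+O(1/N).
\]
By Proposition \ref{prop:Q}, the right side is $16\tau^2|S|^2+O(1/N)$. Letting $N\to\infty$ proves \eqref{eq:pointwise}. Since $M$ is closed and $\partial_\tau d\nu=R\,d\nu$,
\[
\frac{d\cW}{d\tau}=(4\pi)^{-n/2}\int_M\Box^*(wu)\,d\nu=-\int_M2\tau|S|^2\,d\mu_\tau ,
\]
which is \eqref{eq:Perelman}.

By Theorem \ref{thm:entropy}, both $d\cW_N/d\lambda$ and $d\cA_N/d\lambda$ equal $d\cW/d\lambda+O(1/N)$. On the other hand, apply \eqref{eq:J} to $F_N=Q$, using Proposition \ref{prop:Q}. As $ds/d\lambda=N/s$,
\[
-\frac{ds}{d\lambda}\,\frac{c_N}{2s^{m+1}}\int_{\bar s\le b\le s}Q\,d\hat V
=-\frac{N}{8m\lambda}J_N
=-\int_M2\lambda|S|^2\,d\mu_\lambda+O(1/N).
\]
The two limits agree by \eqref{eq:Perelman}. Multiplying by $d\lambda/ds=\sqrt{2\lambda/N}$ gives \eqref{eq:ColdingN}, for $\cW_N$ and for $\cA_N$.
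\end{proof}

\end{document}
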